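# Cyclic Orbifolds and a Zassenhaus Lemma for Conformal Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a symmetry $g$ of a unitary two-dimensional conformal field theory, let $\ell(g)$ be the lowest scaling dimension on which $g$ acts non-trivially. We prove that any two non-commuting symmetries satisfy
$$\ell(g)\,\ell(h)<16\,c\;\ell([g,h]),\qquad c=c_L+c_R .$$
No rationality is assumed, and no hypothesis on anomalies is made. Consequently every finite or compact Lie symmetry group that is not nilpotent has a charged primary field of dimension less than $16c$. If the group is not solvable, the bound improves to $4.3\,c$. For abelian groups it is known that no such bound exists.

The proof transfers a heavy multiplet of the symmetry to the twisted sector of a cyclic permutation orbifold, where it becomes light, and applies crossing symmetry there. We close with comments on examples and on chiral theories.

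## 1 Introduction

The representation theory of an orbifold can be described in categorical terms. Let $A$ be a completely rational chiral theory with a finite symmetry group $G$. Müger [Mü] showed that the twisted representations of $A$ form a braided crossed $G$-category which determines $\mathrm{Rep}\,A^G$. The group itself is recorded by the subcategory $\mathcal S\simeq\mathrm{Rep}\,G$ of sectors contained in the vacuum representation of $A$. This structure does not restrict $G$: every finite group, with every 3-cocycle, occurs already for holomorphic $A$ [EG].

A braided category knows scaling dimensions only modulo integers, however. It cannot tell us at which energy the objects of $\mathcal S$ first appear, that is, at which energy the orbifold starts to differ from the original theory. The same question makes sense for any conformal field theory, chiral or not, rational or not:

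*Is the dimension of the lightest $G$-charged field bounded in terms of the central charge?*

This question was put forward by Lin and Shao [LS1]. In three-dimensional gravity it asks whether a discrete gauge symmetry must have charged states at the Planck scale or below.

The positive answers known to us rely on an anomaly. There are bounds for symmetries generated by chiral currents [BDFK, DFX] and for anomalous cyclic groups [LS1, LS2]. For a non-anomalous $\mathbb Z_2$ or $U(1)$ there is no bound [LS1]. The method of these works is modular covariance on the torus, and it has nothing to offer for a non-anomalous group, since the torus equations then have solutions without any charged state, cf. [LS3].

We will show that there is a second mechanism, which has nothing to do with anomalies: non-commutativity. Call the lowest dimension on which a symmetry $g$ acts non-trivially its *level* $\ell(g)$. Our main result, Theorem 4.2, is that non-commuting symmetries satisfy
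$$\ell(g)\,\ell(h)<16\,c\;\ell([g,h]). \tag{1.1}$$
In terms of $|g|=16c/\ell(g)$ this reads $|[g,h]|<|g|\,|h|$. An estimate of this form for matrices close to the identity underlies the theorems of Jordan, Zassenhaus and Kazhdan–Margulis on discrete groups, cf. [Ra, Chapter VIII]. It has the corresponding consequence here:

*A finite or compact Lie group of symmetries that acts trivially on all states of dimension less than $16c$ is nilpotent.*

The question above therefore has a positive answer for every non-nilpotent group, starting with $S_3$. In particular a finite non-abelian simple group always acts faithfully on the states of dimension less than $4.3\,c$.

The idea of the proof is simple. Crossing symmetry for a non-abelian multiplet of dimension $\Delta$ forces a charged field into its operator product, with dimension at most a constant times $\Delta$, cf. [RRV]. Applied to the lightest charged multiplet, this gives no information. But the multiplet also defines a multiplet of twist fields in the $n$-fold tensor power of the theory, of dimension
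$$D=\frac{\Delta}{n}+\frac{c}{24}\Big(n-\frac1n\Big). \tag{1.2}$$
For a suitable $n$ this is of order $\sqrt{c\Delta}$. The product of a twist field and its conjugate lies in the untwisted sector, where charged states are as heavy as before. For $\Delta\gg c$ this is a contradiction. To obtain (1.1) when $\ell(g)$ and $\ell(h)$ are of very different size, we take the cross ratio far from the symmetric point and use the Virasoro generators $L_{\pm2}$.

Several ingredients are taken from earlier work. The description of twist fields by branched covers, and formula (1.2), go back to [Kn, BHS]; see [BDM] for vertex operator algebras. Crossing symmetry of twist fields was used as a higher genus form of modular invariance in [CMM], see also [CCY, KMZ]. Our symmetric configuration of four points is that of [PRER], and Lemma 3.3 is an elementary instance of the energy inequalities of [FH]. We know of no earlier use of excited twist fields to lower the dimension of a multiplet, and of no earlier bound for a non-anomalous finite group.

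Section 2 states the axioms. In Section 3 we derive one inequality from the four-point function of twist fields. Section 4 proves (1.1) and its consequences, and ends with examples and with the questions we could not settle.

## 2 Conformal Field Theories and Their Symmetries

### 2.1 Amplitudes and Ward identities

We work with Segal's formulation [Se], with insertions of primary fields and of the stress tensor. Only the properties listed below are used. Inner products are antilinear in the first variable.

By a *surface* we mean a compact Riemann surface $\Sigma$ with $k\ge0$ ordered boundary circles and finitely many interior marked points. Each marked point is labelled by a pair of weights $(h_i,\bar h_i)$. Each boundary circle is analytically parametrized, so that a collar of it is identified with $\{1-\varepsilon<|y|\le1\}$.

**2.1 Definition.** *A unitary CFT consists of the following data.*

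1. *A Hilbert space $\mathcal H$ with commuting unitary representations $L_m,\bar L_m$ of the Virasoro algebra, of central charges $c_L,c_R$, where $c:=c_L+c_R>0$. The operators $L_0,\bar L_0$ are non-negative. Their sum has discrete spectrum with finite multiplicities, and its kernel is spanned by a vector $\Omega$. We write $P(h,\bar h)$ for the space of primary vectors of weights $(h,\bar h)$.*
2. *An antiunitary involution $\Theta$ of $\mathcal H$ preserving every $P(h,\bar h)$.*
3. *For every surface $\Sigma$, a multilinear map $Z_\Sigma:\prod_iP(h_i,\bar h_i)\to\mathcal H^{\otimes k}$, whose values lie in the domain of all powers of the total $L_0+\bar L_0$. It is determined by the isomorphism class of $\Sigma$ up to a non-zero constant.*
4. *For every closed surface, multilinear forms $Z^T_\Sigma(y)$ and $Z^{\bar T}_\Sigma(y)$, carrying the same constant as $Z_\Sigma$. They depend on an unmarked point and a local coordinate $y$.*

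*These data are subject to three conditions.*

- *Vacuum: The amplitude of $k$ standard discs is a non-zero multiple of $\Omega^{\otimes k}$. On the sphere with two marked points, $Z(a,\Theta a)\neq0$ for every non-zero $a\in P(h,\bar h)$.*
- *Ward identities: $Z^T_\Sigma$ is holomorphic away from the marked points and transforms as*
$$Z^T_\Sigma(y)=\Big(\frac{dw}{dy}\Big)^2Z^T_\Sigma(w)+\frac{c_L}{12}\{w,y\}\,Z_\Sigma ,$$
*where $\{w,y\}$ is the Schwarzian derivative. If $w$ vanishes at the $i$-th marked point, then $Z^T_\Sigma(w)=h_iw^{-2}Z_\Sigma+O(w^{-1})$.*
- *Sewing and reflection: Let $\Sigma$ be the closed surface obtained by sewing $\Sigma_1$ to the mirror image of $\Sigma_2$ along all boundary circles. Then there is $\lambda\ne0$ such that*
$$Z_\Sigma(a;\Theta b)=\lambda\,\langle Z_{\Sigma_2}(b),Z_{\Sigma_1}(a)\rangle ,$$
$$\frac1{2\pi i}\oint y^{m+1}Z^T_\Sigma(y)(a;\Theta b)\,dy=\lambda\,\langle Z_{\Sigma_2}(b),L^{(j)}_mZ_{\Sigma_1}(a)\rangle .$$
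*Here $a,b$ are the lists of insertions. The integral runs over the $j$-th seam, $y$ extends its parametrization, and $L_m^{(j)}$ acts on the $j$-th tensor factor.*

*The complex conjugate conditions hold for $Z^{\bar T}_\Sigma$, with $c_R,\bar h_i,\bar L_m$ in place of $c_L,h_i,L_m$.*

**2.2 Remark.** 1. The undetermined constants absorb the conformal anomaly and the choice of local coordinates at the marked points. They drop out of everything we compute.

2. We allow $c_L\neq c_R$. Nothing is assumed about rationality, about the existence of currents, or about the number of light states. □

### 2.2 Symmetries and their levels

We write $\mathcal H_{<a}$ for the span of the eigenvectors of $L_0+\bar L_0$ with eigenvalue, or *dimension*, less than $a$.

**2.3 Definition.** *A symmetry is a unitary $g$ on $\mathcal H$ that fixes $\Omega$, commutes with all $L_m,\bar L_m$ and with $\Theta$, and satisfies*
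$$Z_\Sigma(ga_1,ga_2,\dots)=g^{\otimes k}Z_\Sigma(a_1,a_2,\dots)$$
*for all surfaces. The level $\ell(g)$ of $g\ne1$ is the smallest dimension on whose eigenspace $g$ is not the identity, and $\ell(1)=\infty$. For a group $G$ of symmetries, $\ell(G)=\min_{g\in G}\ell(g)$.*

Levels are positive. The set $\{g\in G\mid\ell(g)\ge a\}$ is the kernel of the action on $\mathcal H_{<a}$, so it is a normal subgroup of $G$.

**2.4 Lemma.** *Let $G$ be a group of symmetries and $1\ne z\in G$. There is a $G$-irreducible subspace $W\subset P(h,\bar h)$, with $h+\bar h=\ell(z)$, on which $z$ is not the identity.*

*Proof.* The eigenspace of dimension $\ell(z)$ is a finite orthogonal sum of $G$-irreducible subspaces on which $L_0$ and $\bar L_0$ are scalar. Choose one, $W$, with $(z-1)W\neq0$.

For $m>0$ the maps $L_m,\bar L_m$ are $G$-equivariant and send $W$ into $\mathcal H_{<\ell(z)}$, where $z=1$. So they annihilate $(z-1)W$. By irreducibility they annihilate $W$. ■

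## 3 Crossing Symmetry for Cyclic Twist Fields

Throughout this section we fix a non-zero subspace $W\subset P(h,\bar h)$, an integer $n\ge1$ and a number $r\in(0,1)$. We put $\Delta=h+\bar h$ and define $D$ by (1.2). Further,
$$\gamma=\frac{nc}8,\qquad u=\frac{1-r^2}{1+r^2},\qquad v=\frac{2r}{1+r^2}.$$
Every pair of positive numbers with $u^2+v^2=1$ arises in this way.

On $\mathcal H^{\otimes n}$ the operators
$$\mathbf L_m=\sum_{j=1}^n\big(L^{(j)}_m+\bar L^{(j)}_m\big)$$
form a unitary representation of the Virasoro algebra of central charge $nc$.

### 3.1 A covering surface with two reflections

Put $(p_1,p_2,p_3,p_4)=(-1/r,\,-r,\,r,\,1/r)$. Let $\Sigma$ be the compact Riemann surface of
$$\zeta^n=R(y):=\frac{(y-p_1)(y-p_3)}{(y-p_2)(y-p_4)} .$$
It is an $n$-fold cover of the $y$-sphere, of genus $n-1$, totally ramified over the $p_i$. We mark the four points lying over the $p_i$, label them by $(h,\bar h)$, and call them $p_i$ again.

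We have $|R|=1$ on the unit circle and on the imaginary axis. Hence
$$(y,\zeta)\mapsto(1/\bar y,\,1/\bar\zeta)\qquad\text{and}\qquad(y,\zeta)\mapsto(-\bar y,\,1/\bar\zeta)$$
are antiholomorphic involutions of $\Sigma$. Their fixed sets are the preimages of the unit circle and of the extended imaginary axis, respectively.

The unit disc contains one zero and one pole of $R$, and so does the right half plane. Thus each fixed set consists of $n$ circles, each mapped bijectively to the base. This exhibits $\Sigma$ as a double in two ways.

- It is the double of $\Sigma_s=\{|y|\le1\}$, with boundary parametrized by $y$. This half contains $p_2,p_3$. Their mirror images are $p_1,p_4$, respectively.
- It is the double of $\Sigma_t=\{|y'|\le1\}$, with boundary parametrized by $y'=(y-1)/(y+1)$. This half contains $p_3,p_4$. Their mirror images are $p_2,p_1$, respectively.

In the coordinate $y'$, the points $p_3,p_4$ lie at $\mp r'$, where $r'=(1-r)/(1+r)$. With $\rho=r^2$ and $\rho'=r'^2$ we have
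$$u=\frac{1-\rho}{1+\rho},\qquad v=\frac{1-\rho'}{1+\rho'}. \tag{3.1}$$

For $a,b\in W$ let $ab^*\in\mathrm{End}\,W$ be the operator $x\mapsto\langle b,x\rangle a$. We define linear maps $\Psi,\Psi':\mathrm{End}\,W\to\mathcal H^{\otimes n}$ by
$$\Psi(ab^*)=Z_{\Sigma_s}(a\text{ at }p_3,\ \Theta b\text{ at }p_2),\qquad \Psi'(ab^*)=Z_{\Sigma_t}(a\text{ at }p_3,\ \Theta b\text{ at }p_4).$$
If a symmetry $g$ preserves $W$, then
$$g^{\otimes n}\Psi(x)=\Psi(gxg^*),\qquad g^{\otimes n}\Psi'(x)=\Psi'(gxg^*). \tag{3.2}$$

Let $Z(a,b,a',b')$ be the amplitude of $\Sigma$ with $a$ at $p_3$, $\Theta b$ at $p_2$, $\Theta a'$ at $p_4$ and $b'$ at $p_1$. We apply the sewing axiom to both decompositions, and normalize $Z$ so that the first constant is one. The result is the crossing equation
$$Z(a,b,a',b')=\langle\Psi(a'b'^*),\Psi(ab^*)\rangle=\lambda\,\langle\Psi'(bb'^*),\Psi'(aa'^*)\rangle. \tag{3.3}$$

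We now contract the indices in a way that is positive in both channels. Let $M\subset U(W)$ be a closed subgroup with normalized Haar measure $d\nu$, and let $(e_i)$ be an orthonormal basis of $W$. For a form $\Phi(a,b,a',b')$ of the same type as $Z$, put
$$[\Phi]_M=\int_M\sum_{i,j}\Phi(\nu e_i,\nu e_j,e_i,e_j)\,d\nu .$$
Let $(x_\alpha)$ be an orthonormal basis of the commutant of $M$ in $\mathrm{End}\,W$, for the Hilbert–Schmidt inner product.

**3.1 Lemma.** *For every operator $B$ defined on the ranges of $\Psi$ and $\Psi'$,*
$$\big[\langle\Psi(a'b'^*),B\Psi(ab^*)\rangle\big]_M=\sum_\alpha\langle\Psi(x_\alpha),B\Psi(x_\alpha)\rangle,$$
$$\big[\langle\Psi'(bb'^*),B\Psi'(aa'^*)\rangle\big]_M=\int_M\langle\Psi'(\nu),B\Psi'(\nu)\rangle\,d\nu .$$
*In particular*
$$F_M:=[Z]_M=\sum_\alpha\|\Psi(x_\alpha)\|^2=\lambda\int_M\|\Psi'(\nu)\|^2d\nu. \tag{3.4}$$
*Moreover $F_{\{1\}}>0$ and $\lambda>0$.*

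*Proof.* The $e_ie_j^*$ form an orthonormal basis of $\mathrm{End}\,W$, and $x\mapsto\int\nu x\nu^*d\nu$ is the orthogonal projection onto the commutant. This gives the first formula. The second follows from $\sum_i(\nu e_i)e_i^*=\nu$.

Sewing $n$ discs to $\Sigma_s$ produces a sphere with two marked points. By the vacuum axiom, $\langle\Omega^{\otimes n},\Psi(aa^*)\rangle\ne0$ for $a\neq0$. So $F_{\{1\}}>0$, and then $\lambda>0$ by (3.4). ■

Whenever $F_M>0$ we thus have two states on $\mathcal H^{\otimes n}$,
$$\omega_M(B)=\frac1{F_M}\sum_\alpha\langle\Psi(x_\alpha),B\Psi(x_\alpha)\rangle,\qquad \omega'_M(B)=\frac\lambda{F_M}\int_M\langle\Psi'(\nu),B\Psi'(\nu)\rangle\,d\nu .$$

### 3.2 A sum rule

The next lemma shows that the mean energies of these two states are tied together by the dimension $D$ of the twist field.

**3.2 Lemma.** *Assume $F_M>0$, and let $\epsilon=\omega_M(\mathbf L_0)$ and $\epsilon'=\omega'_M(\mathbf L_0)$. Then*
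$$\mathrm{Re}\,\omega_M(\mathbf L_2)=\rho\,(\epsilon+4D),\qquad \mathrm{Re}\,\omega_M'(\mathbf L_2)=\rho'(\epsilon'+4D), \tag{3.5}$$
$$u\,\epsilon+v\,\epsilon'=2D. \tag{3.6}$$

*Proof.* Away from the ramification points, $y$ is a local coordinate on $\Sigma$. Define a function on the base by
$$\tau(y)=\frac1{F_M}\sum\Big([Z^T_\Sigma(y)]_M+\overline{[Z^{\bar T}_\Sigma(y)]_M}\Big),$$
where the sum runs over the $n$ points above $y$. It is single valued and holomorphic away from the $p_i$. Möbius maps have vanishing Schwarzian derivative, so $\tau(y)\,dy^2$ does not depend on the Möbius coordinate used. In particular $\tau(y)=O(y^{-4})$ at infinity.

Near $p_i$ we use the coordinate $w$ with $w^n=y-p_i$. Then
$$\frac{dw}{dy}=\frac{w}{n(y-p_i)},\qquad \{w,y\}=\frac{1-n^{-2}}{2(y-p_i)^2}.$$
By the Ward identities, each sheet contributes
$$\frac{1}{(y-p_i)^2}\Big(\frac{\Delta}{n^2}+\frac c{24}\Big(1-\frac1{n^2}\Big)+O(w)\Big)$$
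to $\tau$. The sum over the sheets is single valued, and therefore
$$\tau(y)=\frac{D}{(y-p_i)^2}+O\Big(\frac1{y-p_i}\Big).$$
We record the following consequence. If $f$ is holomorphic near $p_i$ and $f(p_i)=0$, then
$$\mathrm{Res}_{p_i}\,f\tau=Df'(p_i). \tag{3.7}$$

By the sewing axiom and Lemma 3.1,
$$\mathrm{Re}\,\frac1{2\pi i}\oint_{|y|=1}y^{m+1}\tau(y)\,dy=\mathrm{Re}\,\omega_M(\mathbf L_m).$$
The same formula holds for $\omega'_M$ in the coordinate $y'$.

The function $f=y^3-\rho y$ vanishes at $\pm r$, with derivative $2\rho$ at both points. So (3.7) gives $\mathrm{Re}\,\omega_M(\mathbf L_2)-\rho\epsilon=4D\rho$. The second equation in (3.5) is the same computation in the coordinate $y'$.

For (3.6), note that $y'\partial_{y'}=\frac12(y^2-1)\partial_y$. Hence
$$u\epsilon+v\epsilon'=\mathrm{Re}\sum_{i=1}^4\mathrm{Res}_{p_i}f_i\tau,$$
where
$$f_1=0,\qquad f_2=uy,\qquad f_3=uy+\tfrac v2(y^2-1),\qquad f_4=\tfrac v2(y^2-1).$$
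The values $f_i(p_i)$ are $0,\ -ur,\ 0,\ u/r$. The quadratic polynomial
$$f_0(y)=\frac{(y-r)(ry+1)}{2(1+r^2)}$$
takes the same four values. The residues of $f_0\tau$ add up to zero, since $f_0\tau=O(y^{-2})$ at infinity. We may therefore replace $f_i$ by $f_i-f_0$ and apply (3.7). Now
$$\sum_if_i'(p_i)=2u+v\Big(r+\frac1r\Big)=2u+2,\qquad\sum_if_0'(p_i)=2u,$$
and (3.6) follows. ■

### 3.3 The energy inequality

By (3.5), part of the energy in each channel is needed to produce the expectation value of $\mathbf L_2$. Only the remainder is available for heavy states. The following lemma makes this precise.

**3.3 Lemma.** *Let $Q$ be a projection on $\mathcal H^{\otimes n}$ that commutes with all $\mathbf L_m$, and suppose $\mathbf L_0\ge E\geq 0$ on its range. For $0<t\le1$ and every vector $\psi$ in the domain of $\mathbf L_0$,*
$$2\,|\langle\psi,\mathbf L_2\psi\rangle|\le t^{-1}\langle\psi,(\mathbf L_0-EQ)\psi\rangle+t\,\langle\psi,(\mathbf L_0+EQ+2\gamma)\psi\rangle .$$

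*Proof.* We have $[\mathbf L_2,\mathbf L_{-2}]=4(\mathbf L_0+\gamma)$. The ranges of $Q$ and $1-Q$ are orthogonal sums of lowest weight modules for the copy of $\mathfrak{sl}_2$ spanned by $\mathbf L_{\pm2}$ and $\mathbf L_0+\gamma$. It suffices to treat one such module.

It has an orthonormal basis $\xi_0,\xi_1,\dots$ with
$$\mathbf L_0\xi_j=(\delta+2j)\xi_j,\qquad \mathbf L_2\xi_j=2\sqrt{j(\delta+\gamma+j-1)}\;\xi_{j-1},$$
where $\delta\geq0$. For $\psi=\sum_j\psi_j\xi_j$, the inequality $2\alpha\beta\le t^{-1}\alpha^2+t\beta^2$ gives
$$|\langle\psi,\mathbf L_2\psi\rangle|\le t^{-1}\sum_j j\,|\psi_j|^2+t\sum_j(\delta+\gamma+j)|\psi_j|^2 .$$
Equivalently,
$$2|\langle\psi,\mathbf L_2\psi\rangle|\le t^{-1}\langle\psi,(\mathbf L_0-\delta)\psi\rangle+t\langle\psi,(\mathbf L_0+\delta+2\gamma)\psi\rangle .$$
Since $t\le1$, the right hand side does not decrease if we replace $\delta$ by a smaller number. We replace it by $E$ in the range of $Q$, and by $0$ in the range of $1-Q$. ■

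**3.4 Proposition.** *Assume $F_M>0$. Let $Q,Q'$ be projections commuting with all $\mathbf L_m$, with $\mathbf L_0\ge E\ge0$ on the range of $Q$ and $\mathbf L_0\ge E'\ge0$ on the range of $Q'$. Then*
$$uE\,\omega_M(Q)+vE'\,\omega'_M(Q')\ \le\ \frac{nc}{16}+\Big(\frac{4\Delta}n+\frac{nc}{24}\Big)(u+v-1). \tag{3.8}$$

*Proof.* We apply Lemma 3.3 with $t=\rho$ to the vectors that make up $\omega_M$, and insert (3.5):
$$2\rho(\epsilon+4D)\le\rho^{-1}\big(\epsilon-E\omega_M(Q)\big)+\rho\big(\epsilon+E\omega_M(Q)+2\gamma\big).$$
This rearranges to
$$\epsilon\ge E\,\omega_M(Q)+(8D-2\gamma)\frac{\rho^2}{1-\rho^2}.$$
By (3.1) we have $\rho^2/(1-\rho^2)=(1-u)^2/4u$. Thus
$$u\epsilon\ge uE\,\omega_M(Q)+\Big(2D-\frac\gamma2\Big)(1-u)^2,$$
and in the same way
$$v\epsilon'\ge vE'\,\omega'_M(Q')+\Big(2D-\frac\gamma2\Big)(1-v)^2 .$$
We add these inequalities, using (3.6) and $(1-u)^2+(1-v)^2=1-2(u+v-1)$. The left hand side of (3.8) is then at most
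$$\frac\gamma2+(4D-\gamma)(u+v-1).$$
Finally, $u+v-1>0$ and $4D-\gamma\le 4\Delta/n+nc/24$. ■

## 4 The Commutator Inequality

### 4.1 Non-abelian multiplets

Symmetries now enter. The point of the next proof is that a non-abelian multiplet cannot be neutral in both channels at once.

**4.1 Proposition.** *Let $G$ be a group of symmetries and $N\subset G$ a normal subgroup. Let $W\subset P(h,\bar h)$ be a $G$-irreducible subspace on which $N$ does not act by scalars. Write*
$$\Delta=h+\bar h,\qquad E=\ell(N),\qquad E'=\ell(G),\qquad \kappa=\frac{\dim\mathrm{End}\,W}{\dim\mathrm{End}_NW},$$
$$\eta=\frac{EE'}{\sqrt{E^2+E'^2}},\qquad\sigma=E+E'+\sqrt{E^2+E'^2}.$$
*Then $\kappa\ge2$, and for every integer $n\ge1$,*
$$1-\frac1{\sqrt\kappa}\ \le\ n\alpha+\frac\beta n,\qquad\text{where}\quad\alpha=\frac c{16\eta}+\frac c{12\sigma},\quad\beta=\frac{8\Delta}\sigma. \tag{4.1}$$

*Proof.* Let $d=\dim W$. By Clifford's theorem, $W$ restricted to $N$ is a sum of $s$ isotypic components. Each consists of $m$ copies of an irreducible representation of dimension $e$. So $d=sme$, $\dim\mathrm{End}_NW=sm^2$ and $\kappa=se^2$. Since $N$ does not act by scalars, $se>1$, and hence $\kappa\ge2$.

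We apply Section 3 to $W$, choosing $r$ such that
$$u=\frac{E'}{\sqrt{E^2+E'^2}},\qquad v=\frac{E}{\sqrt{E^2+E'^2}} .$$
Then $uE=vE'=\eta$ and $u+v-1=2\eta/\sigma$. The right hand side of (3.8) is therefore $\eta\,(n\alpha+\beta/n)$.

Let $1-Q$ and $1-Q'$ be the projections onto the $N$-invariant and the $G$-invariant vectors of $\mathcal H^{\otimes n}$, respectively. They commute with all $\mathbf L_m$. An eigenvector of $\mathbf L_0$ with eigenvalue less than $E$ lies in $(\mathcal H_{<E})^{\otimes n}$, so it is $N$-invariant. Thus $\mathbf L_0\ge E$ on the range of $Q$. In the same way $\mathbf L_0\ge E'$ on the range of $Q'$.

Let $M$ be the closure of the image of $N$ in $U(W)$, and put $X=F_{\{1\}}>0$ and $Y=F_M$. By (3.2), $(1-Q)\Psi$ is the composite of $\Psi$ with the orthogonal projection onto $\mathrm{End}_NW$. The first expression in (3.4) therefore gives
$$Y=(1-p)X,\qquad\text{where } p=\omega_{\{1\}}(Q). \tag{4.2}$$

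By (3.2) and Schur's lemma,
$$(1-Q')\Psi'(\nu)=\frac{\mathrm{Tr}\,\nu}{d}\,\Psi'(1).$$
We also have $\int_M|\mathrm{Tr}\,\nu|^2d\nu=\dim\mathrm{End}_NW$, and $X=\lambda\|\Psi'(1)\|^2$ by (3.4). Hence
$$\lambda\int_M\|(1-Q')\Psi'(\nu)\|^2d\nu=\frac X\kappa .$$
By the second expression in (3.4), this shows that $Y\ge X/\kappa>0$ and that
$$\frac X\kappa=(1-q)Y,\qquad\text{where } q=\omega'_M(Q'). \tag{4.3}$$

Equations (4.2) and (4.3) give $(1-p)(1-q)=1/\kappa$, so $\max(p,q)\ge1-\kappa^{-1/2}$. On the other hand, Proposition 3.4 for the trivial group gives $p\le n\alpha+\beta/n$. The same proposition for $M$ gives $q\le n\alpha+\beta/n$. ■

### 4.2 The main theorem

**4.2 Theorem.** *Let $g,h$ be non-commuting symmetries of a unitary CFT, and $c=c_L+c_R$. Then*
$$\ell(g)\,\ell(h)<16\,c\;\ell([g,h]).$$

*Proof.* Since $[h,g]=[g,h]^{-1}$, we may assume $\ell(g)\ge\ell(h)$. Let $G$ be the group generated by $g$ and $h$, and let $N=\{x\in G\mid\ell(x)\ge\ell(g)\}$. Then
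$$E:=\ell(N)=\ell(g),\qquad E':=\ell(G)=\ell(h).$$
The subgroup $N$ is normal and contains $g$, so it contains $z=[g,h]$. Thus $\Delta:=\ell(z)\ge E$.

Let $W$ be the space provided by Lemma 2.4 for $z$. As $z$ is not the identity on $W$, the element $g\in N$ is not a scalar there. So Proposition 4.1 applies. For $n=\lceil\sqrt{\beta/\alpha}\,\rceil$ it yields
$$0.29<1-\frac1{\sqrt2}\le2\sqrt{\alpha\beta}+\alpha. \tag{4.4}$$

Put $x=c\Delta/(EE')$, and note that $c/E'\le x$. From the definitions and $E\ge E'$ we have
$$\eta\ge\frac{E'}{\sqrt2},\qquad\sigma\ge(2+\sqrt2)\sqrt{EE'}\ge(2+\sqrt2)E',\qquad\eta\sigma\ge2EE' .$$
It follows that
$$\alpha\le\Big(\frac{\sqrt2}{16}+\frac1{12(2+\sqrt2)}\Big)\frac c{E'}\le0.12\,x,$$
$$\alpha\beta=c\Delta\Big(\frac1{2\eta\sigma}+\frac2{3\sigma^2}\Big)\le\Big(\frac14+\frac2{3(2+\sqrt2)^2}\Big)x\le0.31\,x .$$
If $x\le1/16$, the right hand side of (4.4) is at most $2\sqrt{0.31/16}+0.12/16<0.287$. This contradicts (4.4). Hence $x>1/16$. ■

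### 4.3 Bounds on charged fields

In what follows, $G$ is a compact Lie group acting faithfully and continuously by symmetries. Finite groups are included.

**4.3 Theorem.** *The kernel of the action of $G$ on $\mathcal H_{<16c}$ is nilpotent. In particular, if $G$ is not nilpotent, it acts non-trivially on a primary vector of dimension less than $16c$.*

*Proof.* Let $\Delta_1<\Delta_2<\cdots$ be the dimensions that are at least $16c$, and let $K_j=\{g\in G\mid\ell(g)\ge\Delta_j\}$. Then $K_1$ is the kernel in question.

Let $g\in K_j$ and $h\in K_1$ be non-commuting. Theorem 4.2 gives $\ell([g,h])>\ell(g)$. Thus $[K_j,K_1]\subset K_{j+1}$ for all $j$.

The $K_j$ form a descending chain of closed subgroups of a compact Lie group, and their intersection is trivial. Such a chain stabilizes, so $K_j=\{1\}$ for large $j$. Hence $K_1$ is nilpotent. The last statement follows from Lemma 2.4. ■

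For perfect groups the constant can be improved by working with a single surface, of genus eight.

**4.4 Theorem.** *If $G$ is not solvable, it acts non-trivially on a primary vector of dimension less than $4.3\,c$.*

*Proof.* The closed derived series of $G$ stabilizes at a non-trivial closed subgroup without non-trivial continuous characters. We may replace $G$ by this subgroup.

Let $E=\ell(G)$. By Lemma 2.4 there is a non-trivial $G$-irreducible space $W$ of primary vectors of dimension $E$, and necessarily $\dim W\ge2$. We apply Proposition 4.1 with $N=G$. Then
$$\kappa\ge4,\qquad\Delta=E'=E,\qquad\eta=E/\sqrt2,\qquad\sigma=(2+\sqrt2)E .$$
So $\alpha<0.113\,c/E$ and $\beta<2.344$. For $n=9$, (4.1) gives
$$\frac12<1.017\,\frac cE+0.261,$$
and therefore $E<4.3\,c$. ■

**4.5 Corollary.** *Let $G$ be finite.*

*(i) If $G$ has no non-trivial nilpotent normal subgroup, it acts faithfully on $\mathcal H_{<16c}$. If $G$ is non-abelian and simple, it acts faithfully on $\mathcal H_{<4.3c}$.*

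*(ii) $G$ has a normal subgroup $G_0$ whose commutator subgroup is nilpotent and whose index is bounded by a function of $\dim\mathcal H_{<16c}$ alone.*

*(iii) Fix $C,Z_0,t>0$. Only finitely many non-abelian finite simple groups act faithfully on unitary CFTs with $c\le C$ and $\mathrm{Tr}\,e^{-t(L_0+\bar L_0)}\le Z_0$.*

*Proof.* Part (i) is immediate from Theorems 4.3 and 4.4.

Jordan's theorem states that a finite subgroup of $U(k)$ has an abelian normal subgroup of index at most $J(k)$, where $J(k)$ depends only on $k$, cf. [Ra, Chapter VIII]. We apply it to the image of $G$ in $U(\mathcal H_{<16c})$ and let $G_0$ be the preimage of the abelian subgroup. Then $[G_0,G_0]$ acts trivially on $\mathcal H_{<16c}$, so it is nilpotent by Theorem 4.3. This proves (ii).

In (iii) we have $\dim\mathcal H_{<16c}\le e^{16Ct}Z_0$. For a non-abelian simple group the solvable normal subgroup $G_0$ is trivial, so (ii) bounds the order of $G$. ■

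### 4.4 Comments on examples and on chiral theories

**4.6 Remark.** 1. Some condition on the group is necessary. The free boson on a circle of radius $R$ has $c=2$, and its momentum and winding modes have dimensions $\frac12(k^2/R^2+w^2R^2)$. The winding symmetry $\mathbb Z_m$ has level $R^2/2$, which is unbounded [LS1].

2. The bound in Theorem 4.3 concerns the group and not each of its elements. For odd $m\geq3$, the winding symmetry and the reflection of the circle generate a dihedral group, which is not nilpotent. For large $R$ its rotations have arbitrarily large level. The reflections are visible on the lightest momentum mode.

3. We do not know whether "nilpotent" can be replaced by "abelian" in Theorem 4.3, possibly with a larger constant. Theorem 4.2 shows only that in a counterexample the commutators would be much heavier than the generators, namely $\ell([G,G])>\ell(G)^2/16c$. We have not tried to optimize the constants. □

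**4.7 Remark.** 1. We have taken Definition 2.1 as our starting point and have not verified it for particular models. The proof uses only the two planar surfaces $\Sigma_s,\Sigma_t$, their common double, and the non-vanishing of two-point functions. In orbifold language, it uses crossing symmetry and positivity of the four-point functions of twist fields in cyclic permutation orbifolds. It does not use $G$-twisted sectors, and this is why the anomaly of $G$ plays no role.

2. The holomorphic models of [Mü] correspond to $c_R=0$. In that setting our results say that the subcategory $\mathcal S\simeq\mathrm{Rep}\,G$ of $\mathrm{Rep}\,A^G$ contains a non-trivial sector of weight less than $16c$, unless $G$ is nilpotent.

3. A chiral theory with non-trivial sectors $\mathcal H_i$ does not by itself satisfy Definition 2.1. The theorems apply to an associated full theory, such as the diagonal one on $\bigoplus_i\mathcal H_i\otimes\overline{\mathcal H_i}$, whenever that theory satisfies the axioms. The level then refers to all sectors together. Whether (1.1) holds with levels measured in the vacuum sector alone remains open. Our argument does not give this, because other sectors run through the channels of (3.3). □
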